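\documentclass[pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Exact strong-coupling energy of an impurity in a two-dimensional Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The case for a polaron-molecule transition in two dimensions (2D) relies on a dressed
molecule wave function that was checked against the exact solution only for an infinitely
heavy impurity. We determine the exact energy in the molecular regime for every finite
impurity mass that is at least the fermion mass. Matching upper and lower bounds for the
zero-range Hamiltonian, in the thermodynamic limit, give the energy through third order in
$1/\ln(k_Fa_{ad})$, where $a_{ad}$ is the atom-dimer scattering length. We prove that the
molecule with one particle-hole pair is exact at first order and fails at second order,
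while the molecule with two pairs is exact through third order.
\end{abstract}

\maketitle

A single impurity in a Fermi sea provides a simple setting in which to study pairing in a
medium. Weak attraction produces a polaron~\cite{chevy}, whereas strong attraction lets the
impurity capture a fermion. In three dimensions, a sharp transition separates these
regimes~\cite{prokofev}, and the molecule energy has been expanded in the scattering
length~\cite{mora,punk}.

In 2D, an undressed molecule never falls below the variational polaron~\cite{zollner}.
Parish~\cite{parish} recovered a transition by adding one particle-hole pair to the
molecule, and supported this wave function by a numerical comparison with the exact energy
at infinite impurity mass. Larger variational spaces~\cite{PL,peng} and diagrammatic Monte
Carlo~\cite{diagMC} also give a transition, although a lattice calculation suggests a
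crossover~\cite{bour}. Parish and Levinsen~\cite{PL} noted that the dressed molecule has
the form expected for the first logarithmic correction at strong coupling. None of these
calculations bounds the energy from below.

Rigorous results are more limited. The polaron and molecule energies are upper
bounds~\cite{GL}, and the molecule is the lower of the two at strong
coupling~\cite{linden}. The polaron energy is asymptotically exact at weak coupling for
sufficiently heavy impurities~\cite{mitrouskas}. The stability bounds of
Refs.~\cite{GLstab,goto} do not resolve shifts on the scale of the Fermi energy. In this
paper, we prove a lower bound on the molecular side, with no restriction on the number of
particle-hole pairs or bound fermions. It fixes three orders of the exact energy and
determines the error of the dressed molecule throughout the range of finite masses
considered in Ref.~\cite{parish}.

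\paragraph{Model}
We place $N$ spin-up fermions and one impurity in a periodic square of side $L$, with
\begin{equation}
H=\sum_{k\sigma}\frac{k^2}{2m_\sigma}c^\dag_{k\sigma}c_{k\sigma}
+\frac{g}{L^2}\sum_{kk'q}c^\dag_{k\uparrow}c^\dag_{k'\downarrow}
c_{k'+q\downarrow}c_{k-q\uparrow}.
\end{equation}
The ultraviolet cut-off is removed at fixed two-body binding energy $\varepsilon_B$.
We fix $r=m_\uparrow/m_\downarrow\in(0,1]$ and define
\[
\tau=1+r,\qquad \rho=r/\tau,\qquad \gamma=1+\rho,\qquad \nu=1/(1+2r).
\]
Here $m_\uparrow/\gamma$ is the atom-dimer reduced mass. Let $E$ be the ground-state
energy, minimized over total momentum and measured from that of $N$ free fermions. With
$\ell=-2\ln(k_Fa_{ad})$, our main result is that, as $\ell\to\infty$,
\begin{equation}\label{main}
E=-\varepsilon_B-\varepsilon_F+\gamma\varepsilon_F
\left(\frac1\ell-\frac{A}{\ell^2}+\frac{B}{\ell^3}\right)
+O\!\left(\varepsilon_F\frac{\ln^4\ell}{\ell^4}\right).
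\end{equation}
The length $a_{ad}$ is defined by the three-body problem in Eq.~\eqref{U}, and
\begin{gather}
A=\int_0^1f_1\,dx=1+2\ln\gamma+2r\ln\rho,\qquad
B=\int_0^1f_1^2\,dx-\int_1^\infty f_2^2\,dy,\label{AB}\\
f_1(x)=-2\ln\frac{\sqrt{1-x}+\sqrt{1-\nu^2x}}{2},\qquad
f_2(y)=\int_0^1\frac{dx}{\sqrt{(y-x)(y-\nu^2x)}}.\nonumber
\end{gather}
If $E_j$ is the energy of the molecule at rest with at most $j$ particle-hole pairs, we
also show that
\begin{equation}\label{errors}
c_0\frac{\varepsilon_F}{\ell^2}\le E_1-E\le C\frac{\varepsilon_F}{\ell^2},\qquad
0\le E_2-E\le C\varepsilon_F\frac{\ln^4\ell}{\ell^4}.
\end{equation}
The limit $L\to\infty$ is taken first, at fixed density, and the bounds apply to both the
upper and lower limits. Terms that vanish in this limit are omitted. The positive
constants $c_0$, $C$, and those implied by $\lesssim$, depend only on $r$.

We set $\hbar=2m_\uparrow=\varepsilon_B=1$, write $\mu=k_F^2=\varepsilon_F$, and drop the
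spin-up label. The symbol $\int_k$ means $L^{-2}\sum_k$ or its continuum limit. Let
$\ket F$ be a Fermi sea of $N-1$ fermions. At total momentum $P$, define
\[
K=\sum_{k\notin F}(k^2-\mu)c_k^\dag c_k+\sum_{q\in F}(\mu-q^2)c_qc_q^\dag,\qquad
\Pi=P-\sum_k k\,c_k^\dag c_k,\qquad D=K+\rho\Pi^2 .
\]
Thus $D\ge0$ is the excitation energy of the sea plus the kinetic energy of a dimer.

Our only outside input is the Birman-Schwinger principle of Griesemer and
Linden~\cite{GL}. They construct the zero-range Hamiltonian and an operator $\Phi$,
depending on a trial energy, that acts on the amplitude $\xi$ of the other $N-1$ fermions
when one fermion touches the impurity. For a trial energy below the noninteracting ground
state, $E$ is at least the trial energy if and only if $\Phi\ge0$ for every $P$. For the
trial energy $-1-\mu+w$, their operator, multiplied by $4\pi\tau$, is
\begin{equation}\label{Phi}
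\Phi=\ln(1-w+D)+X,\qquad
X=\frac{4\pi\tau}{L^2}\sum_{kl}c_l^\dag\,
\frac{1}{b+K+k^2+l^2+r(\Pi-k-l)^2}\,c_k ,
\end{equation}
with $b=1-w-\mu$. The logarithm is the limit of the two-body sum, and Poisson summation
shows that this limit is uniform in $K$ and $\Pi$. The operator $\Phi$ decreases with $w$,
and we only need $0\le w\lesssim\mu/\ell$. We define $E_j$ by the same criterion, with $P$
equal to the momentum of $\ket F$ and $\xi$ restricted to at most $j$ pairs. Then $E_1$ is
the dressed molecule energy of Ref.~\cite{parish}, as shown in Ref.~\cite{GL}.

Let $c(f)=L^{-1}\sum_kf(k)c_k$ and $c^\dag(f)=L^{-1}\sum_kf(k)c_k^\dag$. For fermions,
both operators have norm $\|f\|=(\int_k|f|^2)^{1/2}$. We can write
\begin{equation}\label{rep}
X=4\pi\tau\int_0^\infty dt\,e^{-bt}\,\EE\,[c^\dag(h)\,W\,c(h)],\qquad
h(k)=e^{-tk^2-iY\cdot k},\qquad W=e^{-tK+iY\cdot\Pi},
\end{equation}
where $Y$ is Gaussian with $\EE\,e^{iY\cdot p}=e^{-rtp^2}$. The part $t>L$ has vanishing
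norm and is dropped. Finally, we choose $100k_F\le\Lambda\le\ell k_F$ and call momenta
$|k|>\Lambda$ fast and the others slow. We write $\lambda=\ln\ell$. Note that $\Lambda$ is
exponentially small in $\ell$.

\paragraph{Exchange energy}
We must first show that the exchange term $X$ cannot bind further fermions. Split
$X=X_0+X_1$, where
\[
X_0=4\pi\tau\int dt\,e^{-bt}B_t^\dag B_t\ge0,\qquad
B_t=\frac1L\sum_k e^{-t[K/2+k^2+r(\Pi-k)^2-r\Pi^2/2]}\,c_k .
\]
When the spectator fermions have $\Pi=Q$, the kernel of $X_1$ is
$\int dt\,e^{-(b+K)t}m_t$, with
\[
m_t(k,l)=4\pi\tau\,e^{-t[k^2+l^2+r(Q-k-l)^2]}\,(1-e^{2rt\,k\cdot l}).
\]
We claim that, in the continuum and for every $Q$,
\begin{equation}\label{one}
\int_k\int_l\xi^*(l)\,m_t(k,l)\,\xi(k)\ge-\frac{71}{72\,t}\int_k(1-e^{-tk^2})|\xi(k)|^2 .
\end{equation}

By scaling, we may take $t=1$. Put $\omega=1-e^{-k^2}$. Completing squares gives
\begin{gather*}
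-\frac{m_1(k,l)}{(2\pi)^2}=2r\int_0^1ds\,x(s)\,\frac\tau\pi\,(k\cdot l)\,
e^{-\tau(p^2+p'^2)}e^{-2rs\,p\cdot p'},\\
p=k-k_0,\quad p'=l-k_0,\quad k_0=\frac{rQ}{\tau+rs},\quad
x(s)=\exp\Big[-rQ^2\Big(1-\frac{2r}{\tau+rs}\Big)\Big].
\end{gather*}
Since $r\le1$, we have $0<x\le1$. Also, $x$ is convex and $x'=-2rk_0^2x$. Write the last
exponential in the integral as $1+(\cosh-1)-\sinh$. Products of positive semidefinite
kernels are positive semidefinite, so the $\sinh$ term can be discarded, as in
Ref.~\cite{MS}. We bound the other two terms by multiples of $\int\omega|\xi|^2$.

By the Cauchy-Schwarz inequality, the term $1$ contributes at most
$rx\|\av{kk^T/\omega}\|$, where the average has normalized weight $e^{-2\tau p^2}$. We use
$1/\omega\le1+e^{-k^2/2}/k^2$. The matrix $\av{kk^T}$ has norm $k_0^2+1/(4\tau)$. With
$a=8\tau^2k_0^2/(4\tau+1)$, the matrix $\av{kk^Te^{-k^2/2}/k^2}$ has norm
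\[
\frac{4\tau}{4\tau+1}\,e^{-a/4\tau}\Big(1-\frac{1-e^{-a}}{2a}\Big)
\le\frac89\,\frac{1+2a}{(2+2a)(1+a/8)}\le\frac89\cdot\frac7{10}<\frac58 .
\]
This term therefore contributes at most $3x/4-x'/2$.

The $\cosh-1$ term is positive, so its contribution is at most its trace with weight
$1/\omega$. Using $k^2/\omega\le1+k^2$ and $u=\rho s\le s/2$, this trace is at most
\[
rx\Big[(1+k_0^2)\frac{u^2}{1-u^2}+\frac{u^2(3-u^2)}{2\tau(1-u^2)^2}\Big]
\le\frac23s^2x-\frac16s^2x' .
\]
We add the two bounds, integrate by parts, and use $x(s)\le(1-s)x(0)+sx(1)$:
\[
\frac{x(0)}2-\frac{2x(1)}3+\int_0^1\Big(\frac34+\frac s3+\frac{2s^2}3\Big)x\,ds
\le\frac{71x(0)-x(1)}{72}.
\]
This proves Eq.~\eqref{one}. In the box, for $t\le L$, the scaled lattice spacing tends to
zero. Each Gaussian average above then changes by $o(1)(1+k_0^2)$, uniformly in $k_0$.
Since $\int2rk_0^2x\,ds\le1$, Eq.~\eqref{one} holds for large $L$ with $0.99$ in place of
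$71/72$.

Now apply this bound to the fast modes in each spectator state. The fast-fast part of
$X_1$ is at least $-0.99\,\mathcal N$, where
\[
\mathcal N=\int\frac{dt}{t}e^{-bt}N_t,\qquad
N_t=\sum_{|k|>\Lambda}(1-e^{-tk^2})\,c_k^\dag e^{-tK}c_k .
\]
We have $1-e^{-tk^2}\le(1-e^{-t(k^2-\mu)})/(1-\mu/\Lambda^2)$ for fast $k$, and
$\sum_i(e^{y_i}-1)\le e^{\sum_i y_i}-1$ for $y_i\ge0$. Hence
$N_t\le(1-e^{-tK})/(1-\mu/\Lambda^2)$, and $\mathcal N\le1.001\ln(1+D)$ for large $\ell$.

For the terms with slow modes, we expand
$1-e^{2rt\,k\cdot l}=-\sum_{j\ge1}(2rt\,k\cdot l)^j/j!$ in the representation
\eqref{rep}. Take $\|\xi\|=1$ and sum over Cartesian indices. At order $j$, a slow
annihilator has norm $\lesssim\Lambda^{j+1}$. By Cauchy-Schwarz, a fast annihilator
followed by $e^{-tK/2}$ gives a factor
\[
\Big(\av{N_t}\int_{|l|>\Lambda}\frac{|l|^{2j}e^{-2tl^2}}{1-e^{-tl^2}}\Big)^{1/2}
\lesssim\big(2^jj!\,t^{-j-1}\av{N_t}\big)^{1/2}.
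\]
Summing over $j$ bounds the mixed terms by
$C\Lambda^2\int dt\,e^{-bt+8t\Lambda^2}\av{N_t}^{1/2}\lesssim\Lambda^2\av{\mathcal N}^{1/2}$.
The slow-slow term is $O(\Lambda^4)$. We conclude that, uniformly in $N$ and $P$,
\begin{equation}\label{coer}
\Phi\ge c_0\ln(1+D)+X_0-2w-C\Lambda^4 .
\end{equation}

\paragraph{Atom-dimer scattering}
At the dimer threshold and zero total momentum, the three-body version of $\Phi$ is $d+M$,
where
\[
d(k)=\ln(1+\gamma k^2),\qquad M(k,l)=\frac{U_0}{1+k^2+l^2+r(k+l)^2},\qquad U_0=4\pi\tau .
\]
Write $M=U_0v(k)v(l)+M'$ with $v=1/(1+\tau k^2)$. The kernel
$1/(1+\tau k^2+\tau l^2)-v(k)v(l)$ is positive semidefinite. Integrating Eq.~\eqref{one}
at $Q=0$ against $e^{-t}$ therefore gives $M'\ge-(71/72)\,d$. Thus
$\mathcal C=d^{-1/2}M'd^{-1/2}$ obeys $1+\mathcal C\ge1/72$. The explicit kernel also
gives
\begin{equation}\label{ker}
|M'(k,l)|\lesssim\frac{\min(|k|,1)\min(|l|,1)}{1+k^2+l^2},\qquad
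\|\mathcal C(k,\cdot)\|\lesssim\frac1{(1+|k|)\ln(2+k^2)} .
\end{equation}
In particular, $\mathcal C$ is Hilbert-Schmidt.

Let a subscript $\Lambda$ denote restriction to fast momenta, and put $u=d^{-1/2}v$. We
define a coupling $U$ and a radial function $\varphi$ by
\[
\frac1U=\frac1{U_0}+\av{u_\Lambda,(1+\mathcal C_\Lambda)^{-1}u_\Lambda},\qquad
\varphi=U\,d^{-1/2}(1+\mathcal C_\Lambda)^{-1}u_\Lambda .
\]
Insert $(1+\mathcal C)^{-1}=1-\mathcal C+\mathcal C(1+\mathcal C)^{-1}\mathcal C$. The
first term gives $\|u_\Lambda\|^2=\ln(1/\Lambda^2)/(4\pi\gamma)+{\rm const}+O(\Lambda^2)$.
Since $|u|\lesssim1/[|k|(1+|k|)]$, Eq.~\eqref{ker} shows that the other two terms converge
as $\Lambda\to0$, with error $O(\Lambda)$. Hence there is a finite, positive $a_{ad}$ such
that
\begin{equation}\label{U}
\frac1U=-\frac{2\ln(\Lambda a_{ad})}{4\pi\gamma}+O(\Lambda).
\end{equation}
We take this as the definition of $a_{ad}$, and note that $U\simeq4\pi\gamma/\ell$. It is
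the usual scattering length~\cite{threebody}: the zero-energy wave function
$1-\int_k\varphi\,e^{ik\cdot x}$ behaves as $\ln(|x|e^{\gamma_E}/2a_{ad})$ for
$1\ll|x|\ll1/\Lambda$, where $\gamma_E$ is Euler's constant.

The function $z=u_\Lambda-(1+\mathcal C_\Lambda)^{-1}u_\Lambda$ is bounded in $L^2$ and
satisfies $z=\mathcal C_\Lambda(u_\Lambda-z)$. Equation~\eqref{ker} then yields
\begin{equation}\label{phi}
|\varphi(k)|\lesssim\frac U{k^2}+\frac U{|k|\ln^{3/2}(2+k^2)},\qquad
\|\varphi\|\lesssim\frac U\Lambda,\qquad\int_kd\,\varphi^2\lesssim U .
\end{equation}
By construction, $\av{v,\varphi}=1-U/U_0$. Consequently,
\begin{equation}\label{G}
G(l)\equiv M(l,0)-(M\varphi)(l)=Uv(l)-(M'\varphi)(l)=
\begin{cases}d(l)\varphi(l),&|l|>\Lambda,\\ U+O(U\Lambda),&|l|\le\Lambda .\end{cases}
\end{equation}

\paragraph{Dressed molecule}
We now trade the short-distance structure for a weak repulsion, in the spirit of Dyson's
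treatment of dilute gases~\cite{dyson}. Let $\mathcal S$ be spanned by the occupation
states with no fast fermion and with $D\le4\Lambda^2$. On its orthogonal complement,
$D\ge\Lambda^2/2$. For $\eta\perp\mathcal S$, Eq.~\eqref{coer} therefore gives
\begin{equation}\label{gap}
\av{\eta,\Phi\eta}\ge c_0\|\eta\|_*^2+\av{\eta,X_0\eta},\qquad
\|\eta\|_*^2=\av{\eta,\ln(1+D)\eta}.
\end{equation}
With $\psi=L^{-1}\sum_{|k|\le\Lambda}c_k$, we dress a normalized $\xi_0\in\mathcal S$ as
\[
T\xi_0=\xi_0-\zeta,\qquad \zeta=c^\dag(\varphi)\chi,\qquad\chi=\psi\xi_0 .
\]
Every amplitude is a multiple of some $T\xi_0$ plus an $\eta\perp\mathcal S$. Define
\[
H_{\rm eff}=D+U\psi^\dag\psi,\qquad
\mathcal E=U^2\mu^2/\Lambda^2+U^2\lambda\av D+\Lambda^3,
\]
with expectation values taken in $\xi_0$. We will show that
\begin{equation}\label{red}
\av{T\xi_0,\Phi T\xi_0}=\av{H_{\rm eff}}-w+O(\mathcal E),\qquad
|\av{\eta,\Phi T\xi_0}|\lesssim\mathcal E^{1/2}\|\eta\|_* .
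\end{equation}

Consider first $X$, in the form \eqref{rep}. We have $\|\chi\|\lesssim\Lambda$, and
$S\equiv\mu+K+\Pi^2\lesssim\Lambda^2$ on the support of $\chi$. Both $h-1$ on slow modes
and $W-1$ on $\chi$ are $O(\delta)$, where $\delta=\Lambda|Y|+t\Lambda^2$. Moreover,
\[
c(h)\zeta=\Big(\int_kh\varphi\Big)\chi-c^\dag(\varphi)c(h)\chi .
\]
Because $\psi\chi=\psi^2\xi_0=0$, the last term has norm
$\lesssim\|\varphi\|\Lambda^2\delta\lesssim\Lambda\delta$. Equation~\eqref{phi} gives
$\int_k|h\varphi|\lesssim1+t^{-1/2}\ln^{-3/2}(2+1/t)$. Thus
\begin{equation}\label{act}
\Big\|Wc(h)T\xi_0-\Big(1-\int_kh\varphi\Big)\chi\Big\|\lesssim\Lambda\delta\,(1+t^{-1/2}).
\end{equation}

On the other side of the matrix element, we have $\|c(h^*)\xi_0\|\lesssim\Lambda$ and
$\|c(h^*)\eta\|\lesssim(\sqrt\ell+t^{-1/2})\|\eta\|_*$. To obtain the second bound, use the
operator norm for the slow modes and for the part of $\eta$ with $D>1$. For the rest, use
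Cauchy-Schwarz with $\int_{\Lambda<|k|<2}(k^2-\mu)^{-1}\lesssim\ell$.

We now integrate Eq.~\eqref{act} over $Y$ and $t$. Replacing $b$ by $1$ causes an error of
the same form. Replacing the sum $\int_kh\varphi$ by an integral is justified by dominated
convergence. The result is $XT\xi_0=c^\dag(G)\chi$, up to a vector whose overlap is
$O(\Lambda^3)$ with $\xi_0$ and $O(\Lambda^2\sqrt\ell)\|\eta\|_*$ with $\eta$.

By Eq.~\eqref{G}, the fast part of $c^\dag(G)\chi$ cancels the leading part of
$\ln(1-w+D)\zeta$. Within the same errors,
\begin{gather*}
\Phi T\xi_0=(D-w)\xi_0+U\psi^\dag\chi-\Delta,\qquad
\Delta=\frac1L\sum_k\varphi(k)\,c_k^\dag\,d_1(k)\chi,\\
d_1(k)=\ln[1-w-\mu+K+k^2+\rho(\Pi-k)^2]-d(k).
\end{gather*}
On $\chi$, we have $|d_1(k)|\lesssim\sqrt S\,|k|/(1+k^2)$ and
$|d_1(k)+d_1(-k)|\lesssim S$. States with different fast momenta are orthogonal, and
$\varphi$ is even. Therefore
\[
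\frac{|\av{\eta,\Delta}|^2}{\|\eta\|_*^2}+|\av{\zeta,\Delta}|
\lesssim\frac{U^2}{\Lambda^2}\av{\chi,S\chi}.
\]

To bound the right side, split $\xi_0=\xi_<+\xi_>$ at $D=\mu$. The state $\psi\xi_<$ has
$S\lesssim\mu$ and squared norm $\lesssim\mu$. Treating the modes with $k^2\le2\mu$ by
their operator norm and the others by Cauchy-Schwarz, we find
$\|\psi\xi_>\|^2\lesssim\lambda\av D$. Hence
$\av{\chi,S\chi}\lesssim\mu^2+\Lambda^2\lambda\av D$. Also,
$\psi^\dag\psi\xi_<\in\mathcal S$, so
$|\av{\eta,U\psi^\dag\chi}|^2\lesssim U^2\lambda\av D\,\|\eta\|_*^2$. Finally, $\zeta$ is
orthogonal to $\psi^\dag\chi$ and $\|\zeta\|_*^2\lesssim U\Lambda^2$. These estimates prove
Eq.~\eqref{red}.

Together with Eq.~\eqref{gap}, this shows that every $\xi=T\xi_0+\eta$ satisfies
\begin{equation}\label{low}
\av{\xi,\Phi\xi}\ge\av{H_{\rm eff}}-w-C\mathcal E+\av{\eta,X_0\eta}.
\end{equation}

\paragraph{Molecule energy}
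It remains to solve $H_{\rm eff}$. Formal perturbation theory is not enough, since the
Fermi sea has no gap. We take $\Lambda=\ell k_F$ and, from now on, measure energies in
units of $\mu$. Write $\psi=\alpha+\beta^\dag$, where $\alpha$ removes a particle outside
the sea and $\beta$ fills a hole. Then
\[
\psi^\dag\psi=n+V+\Gamma+\Gamma^\dag,\qquad n=\frac1{4\pi},\qquad
V=\alpha^\dag\alpha-\beta^\dag\beta,\qquad\Gamma=\beta\alpha .
\]
Let $\sigma=\ell^{-4}$, $R=(D+\sigma)^{-1}$ and $\|\xi\|_D^2=\av{\xi,(D+\sigma)\xi}$. For
$q\in F$ and slow $k\notin F$, define $E_{kq}=\sigma+k^2-q^2+\rho(k-q)^2$ and
\[
I=\int_q\int_k\frac1{E_{kq}},\qquad
J=\int_q\Big(\int_k\frac1{E_{kq}}\Big)^2-\int_k\Big(\int_q\frac1{E_{kq}}\Big)^2 .
\]
Note that $I\lesssim\lambda$. For any normalized $\xi_0$ without fast fermions, we claim
\begin{align}
\av{\Gamma R\Gamma^\dag}&=I+O(\lambda^2\|\xi_0\|_D^2),\label{two}\\
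\av{\Gamma RVR\Gamma^\dag}&=J+O(\lambda^3\|\xi_0\|_D^2+\lambda^3\|\xi_0\|_D).\label{three}
\end{align}

To see this, write $R=\int dt\,e^{-\sigma t}\,\EE\,W_z$. Here $z=(t,Y)$,
$W_z=e^{-tK+iY\cdot\Pi}$, and now $\EE\,e^{iY\cdot p}=e^{-\rho tp^2}$. Commuting $W_z$
through $\alpha^\dag$ or $\beta^\dag$ gives operators $\alpha_z^\dag$, $\beta_z^\dag$ whose
mode functions have modulus $e^{-t|k^2-1|}$. Their squared norms, and their
anticommutators with any $\alpha_{z'}$, $\beta_{z'}$, are $\lesssim\min(\ell^2,1/t)$. The
integral of this bound against $e^{-\sigma t}$ is $O(\lambda)$. Splitting the modes at
$|k^2-1|=\sigma$ also gives, for every $z$ including $z=0$,
\begin{equation}\label{basic}
\|\alpha_z\xi\|^2+\|\beta_z\xi\|^2\lesssim\lambda\|\xi\|_D^2 .
\end{equation}

For Eq.~\eqref{two}, we normal order
\[
\Gamma W_z\Gamma^\dag=W_{z/2}\,\beta_{\bar z/2}\alpha_{\bar z/2}
\alpha_{z/2}^\dag\beta_{z/2}^\dag\,W_{z/2},\qquad\bar z=(t,-Y).
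\]
Each term that is not fully contracted has an annihilator acting on both sides. By
Eq.~\eqref{basic}, its expectation value is
$\lesssim\lambda\min(\ell^2,1/t)\|\xi_0\|_D^2$. The full contraction integrates to $I$ with
$E_{kq}$ replaced by $\sigma+K+k^2-q^2+\rho(\Pi-k+q)^2$. This function is even in $\Pi$.
Its first $K$ derivative and second $\Pi$ derivatives are
$\lesssim\int_q\int_k(\sigma+k^2-q^2)^{-2}\lesssim\lambda$. It thus equals
$I+O(\lambda D)$, which proves Eq.~\eqref{two}.

For Eq.~\eqref{three}, we use
\[
\alpha R\Gamma^\dag\xi_0=\int dt\,e^{-\sigma t}\,\EE\,
\big[\{\alpha,\alpha_z^\dag\}\beta_z^\dag+\alpha_z^\dag\beta_z^\dag\alpha\big]W_z\xi_0 .
\]
The second term has norm $\lesssim\lambda^{3/2}\|\xi_0\|_D$. Normal ordering the squared
norm of the first gives a full contraction of size $O(\lambda^2)$, plus
$O(\lambda^3\|\xi_0\|_D^2)$. We treat $\beta R\Gamma^\dag\xi_0$ in the same way. The
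difference of the two full contractions is $J$ with the shifted denominator above. Its
first derivatives in $K$ and $\Pi$ are $O(\lambda^2)$, because each inner integral in $J$
is $O(\lambda)$ and $\int_q\int_k(k^2-q^2)^{-3/2}\lesssim1$. This proves
Eq.~\eqref{three}.

Now put $\xi'=\xi_0+UR\Gamma^\dag\xi_0$. Completing the square gives the identity
\[
\av{H_{\rm eff}}=Un-\sigma+\|\xi'\|_D^2-U^2\av{\Gamma R\Gamma^\dag}+U\av V .
\]
Equation~\eqref{two} implies
\begin{equation}\label{apriori}
\|\xi_0\|_D^2\lesssim\|\xi'\|_D^2+U^2\lambda,\qquad
\|R\Gamma^\dag\xi_0\|_D^2\lesssim\lambda+\lambda^2\|\xi'\|_D^2 .
\end{equation}
In $\av V$, substitute $\xi_0=\xi'-UR\Gamma^\dag\xi_0$. Equation~\eqref{three} evaluates
the term without $\xi'$. The others are controlled by
$|\av{\xi_a,V\xi_b}|\lesssim\lambda\|\xi_a\|_D\|\xi_b\|_D$, which follows from
Eq.~\eqref{basic}. All errors, including $\mathcal E$, then sum to at most
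$\frac12\|\xi'\|_D^2+CU^4\lambda^4$. Hence
\begin{equation}\label{final}
\av{H_{\rm eff}}-C\mathcal E\ge w_0-CU^4\lambda^4+\tfrac12\|\xi'\|_D^2,\qquad
w_0=Un-U^2I+U^3J .
\end{equation}
By Eqs.~\eqref{gap} and \eqref{low}, $\Phi\ge0$ for every $P$ when $w=w_0-CU^4\lambda^4$.

For the upper bound, take the dimer at rest and
$\xi_0\propto(1-UR\Gamma^\dag)\ket F\in\mathcal S$. Before normalization, this state has
squared norm $1+O(U^2\lambda)$, and the expectation value of $H_{\rm eff}-Un$ is at most
$-U^2I+U^3J$. By Eq.~\eqref{red}, $\av{T\xi_0,\Phi T\xi_0}<0$ when $w=w_0+CU^4\lambda^4$.
The state $T\xi_0$ has at most two pairs. Thus both $E$ and $E_2$ equal
$-\varepsilon_B-\varepsilon_F+w_0\varepsilon_F$, within the error in Eq.~\eqref{main}.

Lastly, we evaluate $w_0$. Setting $\sigma=0$ changes $I$ and $J$ by $O(\sqrt\sigma)$,
which is within that error. With $x=q^2$ and $y=k^2$, the angular average of $1/E_{kq}$ is
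$[\gamma^2(y-x)(y-\nu^2x)]^{-1/2}$. Therefore
\[
4\pi\gamma\int_k\frac1{E_{kq}}=2\lambda+f_1(x)+O(\ell^{-2}),\qquad
4\pi\gamma\int_q\frac1{E_{kq}}=f_2(y).
\]
Equation~\eqref{U} gives $U/(4\pi\gamma)=1/(\ell-2\lambda)$, up to an exponentially small
term. It follows that
\[
\frac{w_0}\gamma=\frac1{\ell-2\lambda}-\frac{2\lambda+A}{(\ell-2\lambda)^2}
+\frac{4\lambda^2+4\lambda A+B}{(\ell-2\lambda)^3}+O(\ell^{-4}).
\]
On expanding in $1/\ell$, all dependence on $\lambda$ cancels through third order, and we
obtain Eq.~\eqref{main}. An integration by parts gives the closed form of $A$ in
Eq.~\eqref{AB}.

\paragraph{Polaron-molecule transition}
We can now assess the two wave functions whose crossing defines the transition in
Ref.~\cite{parish}. The state $T\ket F$ has at most one pair. Using it in Eq.~\eqref{red}
with $\Lambda=100k_F$ gives $E_1-E\lesssim\varepsilon_F/\ell^2$.

To show that this error really occurs, we return to $\Lambda=\ell k_F$ and let
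$\xi=T\xi_0+\eta$ have at most one pair. Write
\[
\xi_0=a_0\ket F+\xi_1,\qquad\xi_1=L^{-2}\sum_{kq}f(k,q)\,c_k^\dag c_q\ket F .
\]
Then every component of $\eta$ has one fast fermion. Its two-hole part must be
$c^\dag(\varphi)\beta^\dag\xi_1$, in order to cancel that of $T\xi_0$. For $1\le t\le2$ in
the units of Eq.~\eqref{rep}, the part of $B_t\eta$ with two holes and no fast fermion is
$[1+o(1)]\beta^\dag\xi_1$. This follows from $\av{v,\varphi}\to1$ and Eq.~\eqref{phi}.
Hence
\[
\av{\eta,X_0\eta}\gtrsim\|\beta^\dag\xi_1\|^2=n\|\xi_1\|^2-\|\beta\xi_1\|^2
=n\int_k\int_q|f-\bar f|^2,
\]
where $\bar f(k)$ is the average of $f$ over the Fermi sea.

We claim that $\|\xi'\|_D^2+\|\beta^\dag\xi_1\|^2\gtrsim U^2$. We may assume that both
terms are at most $U^2$. Equations~\eqref{basic} and \eqref{apriori} then give
$\|\xi_1\|\to0$, so $|a_0|^2\ge1/2$. Keeping only $2\le k^2\le3$, we find
\[
\|\xi'\|_D^2+\|\beta^\dag\xi_1\|^2\gtrsim
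\int_k\int_q\Big(\Big|f+\frac{Ua_0}{E_{kq}}\Big|^2+|f-\bar f|^2\Big)\gtrsim U^2,
\]
because $1/E_{kq}$ has a variance in $q$ that is bounded away from zero. By
Eqs.~\eqref{low} and \eqref{final}, $\Phi$ remains nonnegative on the one-pair space up to
$w=w_0+c_0U^2$. This completes the proof of Eq.~\eqref{errors}.

For comparison, the polaron energy solves~\cite{chevy,parish}
\[
E_P=\int_{q\in F}\Big[\frac1g+\int_{k\notin F}\frac1{k^2-q^2+r(k-q)^2-E_P}\Big]^{-1}.
\]
In the units $\varepsilon_B=1$, put $E_P=-1-\kappa\mu$. The bracket becomes
$-[(\tau+\kappa)\mu-q^2/\tau]/(4\pi\tau)+O(\mu^2)$. As $\mu\to0$, the equation reduces to
$1=\tau^2\ln[(\tau+\kappa)/(\tau+\kappa-1/\tau)]$, so that
\[
\kappa=\frac1{\tau(1-e^{-1/\tau^2})}-\tau<1 .
\]
This reproduces $1/(e-1)$ at $r=0$~\cite{parish} and $0.26$ at $r=1$~\cite{zollner}.
Therefore $(E_P-E)/\varepsilon_F\to1-\kappa>0$, while $(E_1-E)/\varepsilon_F\to0$. At
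strong coupling, the molecule is thus more than the better of two trial states: it
approaches the true ground-state energy.

\paragraph{Discussion}
The infinitely heavy impurity provides an independent check. As $r\to0$, Eq.~\eqref{AB}
gives $A=1$ and $B=2-\pi^2/3$. The exact static solution~\cite{zollner} is
\[
E+\varepsilon_B+\varepsilon_F=\frac{\varepsilon_F}\pi\int_0^1dx\,
\arctan\frac\pi{\ln(\varepsilon_B/\varepsilon_F)-\ln x},
\]
and its expansion has precisely these coefficients. For equal masses, we have $\gamma=3/2$
and $A=1+2\ln(3/4)$. The scattering length has been calculated numerically in
Ref.~\cite{threebody}.

The coefficients $A$ and $B$ are those of a structureless repulsive impurity of mass
$m_\uparrow+m_\downarrow$. Formal inverse-logarithmic expansions for such particles go back
to Bloom~\cite{bloom}, and second-order terms for unequal masses appear in
Ref.~\cite{second}. What we have established is that this description gives the true ground
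state of the attractive many-body problem through third order, with a controlled remainder.
The composite nature of the dimer enters only through $a_{ad}$.

Our lower bound covers all total momenta, while the upper bound uses a dimer at rest. This
bears on the question of finite-momentum pairing raised in Ref.~\cite{parish}: at strong
coupling, a moving molecule can gain no more than $O(\varepsilon_F\ell^{-4}\ln^4\ell)$. On
the other hand, we have not located the transition or proved that $E$ is nonanalytic there.
Both questions concern intermediate coupling, where the expansion has no small parameter.

In summary, we have obtained the energy of the 2D molecule through third order in the
inverse logarithm for all $0<r\le1$, including equal masses. One particle-hole pair captures
exactly the first of these orders, and two pairs capture all three.

\end{document}
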